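\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\En}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of large deviations for invariant measures of the
stochastic Allen--Cahn equation with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bai, Feng and Zhao proved a small-noise large deviation principle for the
invariant measures of the one-dimensional Allen--Cahn equation with boundary
values $\pm1$ and multiplicative space-time white noise. We give a short
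proof, valid for every non-degenerate Lipschitz noise coefficient. Apart from
the finite-time principle of Cerrai and R\"ockner, it has two ingredients.
The tail of the invariant measure at height $R$ is bounded by using
invariance over a time of order $R^{-2}$. An energy inequality shows that
every long path of bounded action comes close to the equilibrium in $H^2$,
where it can be cut and reconnected at little cost. The argument needs no
variational representation, no moment bounds uniform in time, no convergence
theorem for the noiseless flow and no paths with infinite past.

\medskip\noindent
{\bf MSC2020 subject classifications:} Primary 60H15, 60F10; secondary
35R60, 37L55.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $L>0$ and put $b(\theta)=\theta-\theta^3$. We are concerned with the
equation
\begin{equation}\label{ACE}
\begin{cases}
\partial_tu_\epsilon=\Delta u_\epsilon+b(u_\epsilon)
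 +\sqrt\epsilon\,g(\xi,u_\epsilon)\,\partial_tW,
 \qquad t>0,\ \xi\in(-L,L),\\
u_\epsilon(t,\pm L)=\pm1,\qquad u_\epsilon(0)=x,
\end{cases}
\end{equation}
where $W$ is a cylindrical Wiener process on $H=L^2(-L,L)$. The following
hypothesis is in force throughout.

\begin{condition}\label{ass}
The function $g:[-L,L]\times\mathbb R\to\mathbb R$ is continuous, it is
Lipschitz in the second variable uniformly in the first, and $|g|\ge g_0$ for
a constant $g_0>0$.
\end{condition}

In particular $|g(\xi,\theta)|\le C(1+|\theta|)$. Here and below, $C$ is a
constant that depends only on $L$ and $g$ and may change from line to line.
We write $g(y)$ for the function $\xi\mapsto g(\xi,y(\xi))$.

The state space is $\cE=\{x\in C[-L,L]:x(\pm L)=\pm1\}$ with the uniform
distance, and $B_R=\{x\in\cE:\|x\|_\infty\le R\}$. With $\psi(\xi)=\xi/L$, the
map $x\mapsto x-\psi$ is an isometry of $\cE$ onto the space $E$ of continuous
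functions vanishing at $\pm L$. Let $S(t)$ be the Dirichlet heat semigroup.
Equation \eqref{ACE} is understood in the mild sense:
\begin{equation}\label{mild}
u^x_\epsilon(t)=\psi+S(t)(x-\psi)+\int_0^tS(t-s)b(u^x_\epsilon(s))\,ds
+\sqrt\epsilon\int_0^tS(t-s)g(u^x_\epsilon(s))\,dW(s).
\end{equation}
By \cite{Cerrai}, it has a unique global solution with continuous paths in
$\cE$, and it has an invariant probability measure. Let $\mu_\epsilon$ be any
such measure. We use only that, for all Borel sets $D\subset\cE$,
\begin{equation}\label{invariance}
\mu_\epsilon(D)=\int_{\cE}\PP\bigl(u_\epsilon^x(t)\in D\bigr)\,
\mu_\epsilon(dx),\qquad t>0.
\end{equation}
Our aim is a short proof that $\{\mu_\epsilon\}$ satisfies a large deviation
principle (LDP) as $\epsilon\to0$, with the quasi-potential \eqref{U} as a
good rate function. This is Theorem \ref{thm:main}.

Results of this kind go back to Freidlin and Wentzell \cite{FW} in finite
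dimensions, and to Sowers \cite{Sowers} and Cerrai and R\"ockner \cite{CR05}
for reaction-diffusion equations. Martirosyan \cite{Mar} treated damped wave
equations with several equilibria. Wang and Yang \cite{WY} recently gave an
argument based on contraction, under hypotheses that exclude a cubic drift.

For equation \eqref{ACE} the theorem is due to Bai, Feng and Zhao, who have
given two proofs. The first \cite{BFZ1} assumes in addition that
$|g(\xi,\theta)|\le C(1+|\theta|^\rho)$ with $\rho<1$. It goes through
exponential tightness in a fractional Sobolev space, a Dembo--Zeitouni uniform
LDP and Simon's convergence theorem. The second \cite{BFZ2} is part of a
general framework covering several equations, and is the closest work to ours.
It removes the growth restriction. It also shows that exponential tightness
and the Dembo--Zeitouni principle can be replaced by a tail bound outside
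balls and an estimate on the endpoints of long controlled paths. The tail
bound is derived there from the Bou\'e--Dupuis representation, moment bounds
for the controlled stochastic equation that are uniform in time, and
Krylov--Bogoliubov averages. The endpoint estimate rests on global attraction
and on compactness for paths on $(-\infty,0]$. It involves a second
quasi-potential, which must then be identified with \eqref{U}.

Thus neither the statement for linearly growing $g$ nor the reduction to a
tail bound and an endpoint estimate is new. Our contribution is a direct proof
of each of these two estimates, without the tools just listed.

For the tail bound (Proposition \ref{prop:tail}) we let the time in
\eqref{invariance} depend on the height. The cubic drift brings the solution
from height $6R$ down to $3R$ in time $8R^{-2}$. This is too short for the
noise to interfere, even if its coefficient is of order $R$. Consequently
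\[
\mu_\epsilon(B_{3R}^c)\le\mu_\epsilon(B_{6R}^c)+(CR^{-1/5})^{1/\epsilon},
\]
and it remains to sum a geometric series. The comparison of dissipation and
noise over short times at geometric heights was used by Salins \cite{Sal22} to
rule out explosion, and Moinat and Weber \cite{MW} derived bounds for such
equations from the maximum principle. An iteration over geometric heights,
with a fixed time step, also occurs in \cite{BFZ1}.

For the endpoint estimate (Proposition \ref{prop:key}) we start from the
energy inequality of \cite{BFZ1}, but retain the dissipation term. This bounds
$\int\|\Delta z+b(z)\|_H^2\,dt$ along a controlled path $z$, independently of
its duration. Hence a long path almost solves the stationary equation at some
instant, and at that instant it is close to the equilibrium in $H^2$. A
straight segment, as in \cite{BFZ1}, then joins it to the equilibrium cheaply
in either direction. This one fact gives the lower bound, the upper bound and
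the compactness of the level sets.

Besides textbook facts, we take from the literature only well-posedness and
the finite-time LDP recalled in Section \ref{sec:dyn}. Both are also inputs to
the earlier proofs. No result of \cite{BFZ1,BFZ2} is assumed.

\section{LDP for the dynamics}\label{sec:dyn}

We call $z\in C([0,T];\cE)$ a \emph{controlled path} if, for some
$f\in L^2(0,T;H)$,
\begin{equation}\label{skeleton}
z(t)=\psi+S(t)(z(0)-\psi)+\int_0^tS(t-s)\bigl[b(z(s))+g(z(s))f(s)\bigr]\,ds,
\qquad 0\le t\le T.
\end{equation}
Every initial value and every control $f$ give exactly one such path
\cite[Theorem 4.1]{CR04}. Since $g$ never vanishes, $z$ determines $f$. The
\emph{action} of $z$ is
\[
I_T(z)=\frac12\int_0^T\|f(t)\|_H^2\,dt,
\]
and $I_T=\infty$ on all other paths. Controlled paths can be restricted,
shifted in time and concatenated, and the action is additive. Set
$K_T^x(r)=\{z:z(0)=x,\ I_T(z)\le r\}$. Distances between paths are taken in
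the supremum norm on $[0,T]\times[-L,L]$.

\begin{theorem}[Cerrai--R\"ockner {\cite[Theorems 6.2 and 6.3]{CR04}}]
\label{thm:finite}
Given $T,R,r,\delta,\gamma>0$, there is $\epsilon_0>0$ such that for all
$\epsilon\le\epsilon_0$ and all $x\in B_R$,
\begin{align}
\inf_{z\in K_T^x(r)}\PP\bigl(\|u_\epsilon^x-z\|_\infty<\delta\bigr)
&\ge e^{-(r+\gamma)/\epsilon},\label{FWlower}\\
\PP\bigl(\dist(u_\epsilon^x,K_T^x(r))\ge\delta\bigr)
&\le e^{-(r-\gamma)/\epsilon}.\label{FWupper}
\end{align}
\end{theorem}

This formulation is also contained in \cite[Theorem 4.1]{Sal21}. That theorem
applies to $u_\epsilon^x-\psi$, which has zero boundary values, a Lipschitz
noise coefficient, and a drift that is the sum of a decreasing function and a
Lipschitz function.

The computations below are justified by the standard $L^2$ theory of the heat
equation. Let $w(t)=S(t)w_0+\int_0^tS(t-s)h(s)\,ds$ with $w_0\in H$ and
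$h\in L^2(0,T;H)$. Then $w\in C([0,T];H)$ and, for each $a\in(0,T)$,
\begin{equation}\label{regularity}
w\in H^1(a,T;H)\cap L^2(a,T;H^2)\cap C([a,T];H_0^1),
\qquad \partial_tw=\Delta w+h\ \text{ a.e.}
\end{equation}
Moreover $\|\partial_\xi w\|_H^2$ is absolutely continuous on $[a,T]$, with
derivative $-2\langle\Delta w,\partial_tw\rangle_H$. If $w_0\in H_0^1$, one
may take $a=0$. A controlled path $z$ is bounded, so all this applies to
$w=z-\psi$.

\section{The rate functional}

\subsection{Energy and quasi-potential}

Let $V(\theta)=\frac14(\theta^2-1)^2$, so that $V'=-b$. For $y\in\cE\cap H^1$
and $y\in\cE\cap H^2$ respectively, put
\[
\En(y)=\int_{-L}^L\Bigl(\frac12|y'|^2+V(y)\Bigr)d\xi,
\qquad A(y)=\Delta y+b(y).
\]
Since $y(-L)=-1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
\|y\|_\infty^2\le C(1+\En(y)).
\end{equation}
A set of bounded energy is therefore bounded in $H^1$, and hence relatively
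compact in $\cE$. The next lemma is known \cite{BBB}; we include the argument.

\begin{lemma}\label{lem:m}
The equation $A(m)=0$ has exactly one solution $m\in\cE\cap H^2$.
\end{lemma}

\begin{proof}
A solution is $C^2$, and $(m')^2-2V(m)$ equals the constant $e=m'(-L)^2$. If
$e=0$, uniqueness for the initial value problem gives $m\equiv-1$, which is
impossible. So $e>0$ and $m'$ never vanishes. As $m(L)>m(-L)$, it follows that
\begin{equation}\label{first}
m'=\sqrt{2V(m)+e},\qquad m(-L)=-1,\qquad
\int_{-1}^1\frac{d\theta}{\sqrt{2V(\theta)+e}}=2L.
\end{equation}
The integral decreases continuously and strictly from $\infty$ to $0$ as $e$
runs through $(0,\infty)$. Thus \eqref{first} determines $e$, and then $m$.
Conversely, the function defined by \eqref{first} is a solution.
\end{proof}

The quasi-potential and its level sets are
\begin{equation}\label{U}
U(y)=\inf\{I_T(z):T>0,\ z(0)=m,\ z(T)=y\},\qquad
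\Phi(r)=\{y\in\cE:U(y)\le r\}.
\end{equation}
Note that a path resting at $m$ has zero action.

\begin{lemma}\label{lem:energy}
Let $z$ be a controlled path on $[0,T]$. If $z(0)\in H^1$, then
\begin{equation}\label{energy}
1+\En(z(t))+\frac12\int_0^t\|A(z(s))\|_H^2\,ds
\le\bigl(1+\En(z(0))\bigr)e^{CI_T(z)},\qquad 0\le t\le T.
\end{equation}
For any $z(0)\in\cE$, if $T\ge1$, then
\begin{equation}\label{smoothing}
\int_0^1\En(z(t))\,dt\le C\bigl(1+\|z(0)\|_\infty^2+I_T(z)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_tz=A(z)+g(z)f$, and $\|g(z)\|_\infty^2\le C(1+\En(z))$ by
\eqref{sup}. Hence
\[
\frac{d}{dt}\En(z)=-\langle A(z),A(z)+g(z)f\rangle_H
\le-\frac12\|A(z)\|_H^2+C\|f\|_H^2\,(1+\En(z)).
\]
So the left side $Q(t)$ of \eqref{energy} satisfies $Q'\le C\|f\|_H^2Q$, and
Gronwall's lemma gives \eqref{energy}.

Next let $w=z-\psi$. Since $|\psi|\le1$, Young's inequality gives, pointwise,
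\[
b(z)w\le C-\tfrac34w^4,\qquad
|g(z)fw|\le C(1+w^2)|f|\le\tfrac14w^4+C(1+f^2).
\]
Testing the equation with $w$, we obtain
\[
\frac12\frac{d}{dt}\|w\|_H^2+\|\partial_\xi w\|_H^2+\frac12\|w\|_{L^4}^4
\le C(1+\|f\|_H^2).
\]
Integrate over $(0,1)$ and use
$\En(z)\le C(1+\|\partial_\xi w\|_H^2+\|w\|_{L^4}^4)$ to get
\eqref{smoothing}.
\end{proof}

\begin{proposition}\label{prop:key}
Given $R,\gamma>0$ and $r\ge0$, there is $T=T(R,r,\gamma)$ with the following
property. If $z(0)\in B_R$ and $I_T(z)\le r$, then for some $s\in(0,T)$ there
are controlled paths from $m$ to $z(s)$ and from $z(s)$ to $m$, each of
duration $1$ and action at most $\gamma$. In particular,
\begin{equation}\label{endpoint}
U(z(T))\le r+\gamma.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an almost stationary instant.} Let $T\ge2$. By
\eqref{smoothing}, $\En(z(t_0))\le C(1+R^2+r)$ for some $t_0\in(0,1)$.
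Applying \eqref{energy} from time $t_0$ on gives
\[
\sup_{1\le t\le T}\En(z(t))+\int_1^T\|A(z(t))\|_H^2\,dt\le M,
\]
where $M=M(R,r)$ does not depend on $T$ or $z$. So there is $s\in(1,T)$ for
which $y=z(s)$ satisfies
\begin{equation}\label{almost}
y\in\cE\cap H^2,\qquad \En(y)\le M,\qquad \|A(y)\|_H^2\le\frac{M}{T-1}.
\end{equation}

\emph{Step 2: closeness to $m$.} Let $\eta\in(0,1]$. We claim that, for large
$T$, \eqref{almost} implies $\|y-m\|_{H^2}\le\eta$. Otherwise there are
$y_n\in\cE\cap H^2$ with $\En(y_n)\le M$, $A(y_n)\to0$ in $H$ and
$\|y_n-m\|_{H^2}>\eta$. Along a subsequence, $y_n$ converges uniformly to some
$y_\infty\in\cE$, and then
\[
\Delta y_n=A(y_n)-b(y_n)\longrightarrow-b(y_\infty)\quad\text{in }H.
\]
Thus $y_n\to y_\infty$ in $H^2$ and $A(y_\infty)=0$. Lemma \ref{lem:m} gives
$y_\infty=m$, a contradiction.

\emph{Step 3: the connection.} Suppose $\|y-m\|_{H^2}\le\eta$, and let
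$\ell(t)=m+t(y-m)$ for $t\in[0,1]$. Since $A(m)=0$,
\[
A(\ell(t))=t\Delta(y-m)+b(\ell(t))-b(m).
\]
As $b$ is locally Lipschitz, $\|\partial_t\ell\|_H+\|A(\ell)\|_H\le C\eta$.
Therefore $\ell$ is a controlled path, with control
$(\partial_t\ell-A(\ell))/g(\ell)$, and its action is at most $C\eta^2$
because $|g|\ge g_0$. The same holds for $t\mapsto\ell(1-t)$. Choose $\eta$
with $C\eta^2\le\gamma$, and then $T$ as in Step 2.

Finally, following $\ell$ and then $z|_{[s,T]}$ proves \eqref{endpoint}.
\end{proof}

\subsection{Compactness of the level sets}

\begin{proposition}\label{prop:good}
For every $r\ge0$, the set $\Phi(r)$ is compact in $\cE$.
\end{proposition}

\begin{proof}
By \eqref{energy}, both $\sup_t\En(z(t))$ and $\int\|A(z)\|_H^2\,dt$ are
bounded uniformly over all paths $z$ that start at $m$ and have action at most
$r+1$. In particular these paths stay in one ball $B_R$, and $\Phi(r)$ is
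relatively compact. To see that it is closed, let $y_n\in\Phi(r)$ converge to
$y$. Fix $\gamma>0$ and let $T=T(R,r,\gamma)$.

Join $m$ to $y_n$ by a path of action at most $r+1/n$. By letting it first
rest at $m$, we may assume that its duration exceeds $T$. Let $z_n$ be its
final piece of duration $T$, shifted to $[0,T]$, and let $f_n$ be the control
of $z_n$. Then $(z_n)$ is bounded in $C([0,T];H^1)$, and
$\partial_tz_n=A(z_n)+g(z_n)f_n$ is bounded in $L^2(0,T;H)$. The inequality
$\|\phi\|_\infty^2\le2\|\phi\|_H\|\phi'\|_H$ for $\phi\in H_0^1$, applied to
$z_n(t)-z_n(s)$, shows that $(z_n)$ is equicontinuous. By the Arzel\`a--Ascoli
theorem we may assume that $z_n\to z$ uniformly, and also that
$f_n\rightharpoonup f$ weakly in $L^2(0,T;H)$. Then
\[
b(z_n)+g(z_n)f_n\rightharpoonup b(z)+g(z)f\quad\text{weakly in }L^2(0,T;H),
\]
so \eqref{skeleton} passes to the limit. Thus $z(0)\in B_R$, $z(T)=y$ and
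$I_T(z)\le\liminf_nI_T(z_n)\le r$. Now \eqref{endpoint} gives
$U(y)\le r+\gamma$, and $\gamma$ was arbitrary.
\end{proof}

\section{LDP for the invariant measures}

\subsection{The exponential estimate}

We need a standard bound on the stochastic convolution, obtained by the
factorisation method of \cite{DKZ}. We give the proof to exhibit the
dependence on $p$ and $\tau$. The exponents are not optimal.

\begin{lemma}\label{lem:conv}
Let $\sigma$ be a predictable random field with $|\sigma|\le M$ for a constant
$M$, and let $Z$ be the continuous version of
$\int_0^tS(t-s)\sigma(s)\,dW(s)$. For $p\ge15$ and $0<\tau\le1$,
\[
\Bigl(\mathbb E\sup_{t\le\tau}\|Z(t)\|_\infty^p\Bigr)^{1/p}
\le CM\sqrt p\;\tau^{1/10}.
\]
\end{lemma}

\begin{proof}
The kernel $k_t$ of $S(t)$ satisfies $0\le k_t\le t^{-1/2}$ and
$\int k_t(\xi,\xi')\,d\xi'\le1$. Hence
\[
\int_{-L}^Lk_t(\xi,\xi')^2\,d\xi'\le t^{-1/2},\qquad
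\|S(t)\phi\|_\infty\le t^{-1/30}\|\phi\|_{L^{15}}.
\]
The factorisation formula reads
\begin{align*}
Z(t)&=\frac{\sin(\pi/5)}{\pi}\int_0^t(t-s)^{-4/5}S(t-s)Y(s)\,ds,\\
Y(s)&=\int_0^s(s-a)^{-1/5}S(s-a)\sigma(a)\,dW(a).
\end{align*}
Put $\Lambda=(0,1)\times(-L,L)$. For $t\le\tau$, H\"older's inequality gives
\[
\|Z(t)\|_\infty\le\int_0^t(t-s)^{-5/6}\|Y(s)\|_{L^{15}}\,ds
\le C\tau^{1/10}\|Y\|_{L^{15}(\Lambda)}.
\]
For fixed $(s,\xi)\in\Lambda$, the variable $Y(s,\xi)$ is the terminal value
of a continuous martingale with quadratic variation at most
$M^2\int_0^1a^{-2/5-1/2}\,da=10M^2$. So
$\mathbb Ee^{\lambda Y(s,\xi)}\le e^{5\lambda^2M^2}$ for all real $\lambda$,
whence $\|Y(s,\xi)\|_{L^p(\Omega)}\le CM\sqrt p$. Since $p\ge15$, Minkowski's
integral inequality yields
$(\mathbb E\|Y\|_{L^{15}(\Lambda)}^p)^{1/p}\le CM\sqrt p$.
\end{proof}

\begin{proposition}\label{prop:tail}
For $R\ge9$ and $0<\epsilon\le1/15$,
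\[
\mu_\epsilon(B_R^c)\le\bigl(CR^{-1/5}\bigr)^{1/\epsilon}.
\]
\end{proposition}

\begin{proof}
Let $R\ge3$, $\tau=8R^{-2}$, $x\in B_{6R}$ and $u=u_\epsilon^x$. We first show
that
\begin{equation}\label{onestep}
\PP\bigl(u(\tau)\notin B_{3R}\bigr)\le\bigl(CR^{-1/5}\bigr)^{1/\epsilon}.
\end{equation}
Let $\vartheta=\tau\wedge\inf\{t:\|u(t)\|_\infty\ge8R\}$, and let $Z$ be the
stochastic convolution of $\sigma(t)=\mathbf 1_{\{t\le\vartheta\}}g(u(t))$.
Then $|\sigma|\le CR$. By Markov's inequality and Lemma \ref{lem:conv} with
$p=1/\epsilon$, the event
$G=\{\sqrt\epsilon\sup_{t\le\tau}\|Z(t)\|_\infty\le R\}$ satisfies
\[
\PP(G^c)\le\bigl(C\sqrt{\epsilon p}\;\tau^{1/10}\bigr)^p
\le\bigl(CR^{-1/5}\bigr)^{1/\epsilon}.
\]

We now argue pathwise on $G$. On $[0,\vartheta]$, the function
$v=u-\sqrt\epsilon Z$ is the mild solution of $\partial_tv=\Delta v+b(u)$ with
$v(0)=x$ and $v(t,\pm L)=\pm1$, so \eqref{regularity} applies to $v-\psi$.
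Compare $v$ with
\[
\beta(t)=6R-\tfrac12R^3t,
\]
which decreases from $6R$ to $2R$ on $[0,\tau]$. The function
$\phi=(v-\beta)^+$ vanishes at $t=0$ and at $\xi=\pm L$. Where $\phi>0$ we
have $u\ge v-R>R$, and so $b(u)\le R-R^3\le-\frac12R^3$. Therefore
\[
\frac12\frac{d}{dt}\|\phi\|_H^2
=-\|\partial_\xi\phi\|_H^2+\bigl\langle b(u)+\tfrac12R^3,\phi\bigr\rangle_H
\le0,
\]
and $v\le\beta$. Since $b$ is odd, the same argument gives $-v\le\beta$. Thus
$\|u(t)\|_\infty\le\beta(t)+R\le7R$ on $[0,\vartheta]$. This forces
$\vartheta=\tau$, and then $\|u(\tau)\|_\infty\le3R$. Hence \eqref{onestep}
holds.

Using \eqref{invariance} at time $\tau$, we deduce that for every $R\ge3$,
\[
\mu_\epsilon(B_{3R}^c)\le\mu_\epsilon(B_{6R}^c)
+\bigl(CR^{-1/5}\bigr)^{1/\epsilon}.
\]
Apply this with $R,2R,4R,\dots$ and add. For fixed $\epsilon$ we have
$\mu_\epsilon(B_N^c)\to0$ as $N\to\infty$, so
\[
\mu_\epsilon(B_{3R}^c)
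\le\bigl(CR^{-1/5}\bigr)^{1/\epsilon}\sum_{k\ge0}2^{-k/(5\epsilon)}
\le2\bigl(CR^{-1/5}\bigr)^{1/\epsilon}.
\]
Replace $3R$ by $R$ and enlarge $C$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For every open set $O\subset\cE$,
\[
\liminf_{\epsilon\to0}\epsilon\log\mu_\epsilon(O)\ge-\inf_OU.
\]
\end{proposition}

\begin{proof}
Let $y\in O$ with $U(y)<\infty$, and let $\gamma>0$. Choose $\delta>0$ such
that $O$ contains the ball of radius $\delta$ about $y$. Choose a path
$\bar z$ from $m$ to $y$ with action at most $U(y)+\gamma$, and call its
duration $\bar T$. By Proposition \ref{prop:tail}, there is $R$ such that
$\mu_\epsilon(B_R)\ge\frac12$ for all $\epsilon\le1/15$. Put $T=T(R,0,\gamma)$
and $T_1=T+1+\bar T$.

For $x\in B_R$, apply Proposition \ref{prop:key} to the path that starts at
$x$ and has zero control. Follow this path up to the time $s<T$ given there,
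move to $m$ in unit time with action at most $\gamma$, rest at $m$ until time
$T+1$, and then follow $\bar z$. The resulting path lies in
$K_{T_1}^x(U(y)+2\gamma)$ and ends at $y$. By \eqref{invariance} and
\eqref{FWlower}, for small $\epsilon$,
\[
\mu_\epsilon(O)\ge\frac12\inf_{x\in B_R}\PP\bigl(u_\epsilon^x(T_1)\in O\bigr)
\ge\frac12e^{-(U(y)+3\gamma)/\epsilon}.
\]
Since $y$ and $\gamma$ were arbitrary, the claim follows.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For every closed set $F\subset\cE$,
\[
\limsup_{\epsilon\to0}\epsilon\log\mu_\epsilon(F)\le-\inf_FU.
\]
\end{proposition}

\begin{proof}
We may assume that $F\ne\varnothing$ and $\inf_FU>0$. Take $r,\gamma>0$ with
$r+\gamma<\inf_FU$. By Proposition \ref{prop:good}, the distance $\delta$
between $F$ and $\Phi(r+\gamma)$ is positive. By Proposition \ref{prop:tail},
there is $R$ such that $\mu_\epsilon(B_R^c)\le e^{-r/\epsilon}$ for all
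$\epsilon\le1/15$. Put $T=T(R,r,\gamma)$.

If $x\in B_R$, every path in $K_T^x(r)$ ends in $\Phi(r+\gamma)$, by
\eqref{endpoint}. Hence $u_\epsilon^x(T)\in F$ implies
$\dist(u_\epsilon^x,K_T^x(r))\ge\delta$. By \eqref{invariance} and
\eqref{FWupper}, for small $\epsilon$,
\[
\mu_\epsilon(F)\le\mu_\epsilon(B_R^c)
+\sup_{x\in B_R}\PP\bigl(u_\epsilon^x(T)\in F\bigr)
\le e^{-r/\epsilon}+e^{-(r-\gamma)/\epsilon}.
\]
So the upper limit is at most $-r+\gamma$. Let $\gamma\downarrow0$ and then
$r\uparrow\inf_FU$.
\end{proof}

Propositions \ref{prop:good}, \ref{prop:lower} and \ref{prop:upper} together
prove the main result.

\begin{theorem}\label{thm:main}
Let $L>0$ and let Assumption \ref{ass} hold. Then any family
$\{\mu_\epsilon\}_{\epsilon>0}$ of invariant probability measures of
\eqref{ACE} satisfies the LDP in $\cE$, with speed $1/\epsilon$ and good rate
function $U$. Equivalently, the measures
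$\bar\mu_\epsilon=\mu_\epsilon(\,\cdot+\psi)$ satisfy the LDP in $E$ with good
rate function $U_L=U(\,\cdot+\psi)$.
\end{theorem}

The second formulation is that of \cite{BFZ1}. The upper bound is expressed
there through the closed sets $\{y:\dist(y,\Phi(r))\ge\delta\}$. Since $U>r$
on such a set, that form is a case of Proposition \ref{prop:upper}. For
completeness we also deduce the concentration estimate of \cite{BFZ1},
completing the square in the energy as is done there.

\begin{corollary}
There is $c>0$ such that, for each $\delta\in(0,1]$ and all sufficiently small
$\epsilon$,
\[
\mu_\epsilon\bigl(\{y\in\cE:\|y-m\|_\infty\ge\delta\}\bigr)
\le e^{-c\delta^2/\epsilon}.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:upper}, it suffices to show that
$\|y-m\|_\infty^2\le CU(y)$ whenever $U(y)\le1$. For such $y$, \eqref{energy}
and \eqref{sup} give $\En(y)-\En(m)\le CU(y)$ and $\|y\|_\infty\le C$. Let
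$P=\sqrt{2V+e}$, with $e$ as in \eqref{first}, and put $h=y'-P(y)$. Expanding
the square gives
\[
\tfrac12\|h\|_H^2=\En(y)+Le-\int_{-1}^1P(\theta)\,d\theta=\En(y)-\En(m),
\]
where the second equality holds because $h=0$ when $y=m$. Now
$(y-m)'=P(y)-P(m)+h$ and $(y-m)(-L)=0$. Since $P$ is locally Lipschitz,
Gronwall's lemma yields $\|y-m\|_\infty^2\le C\|h\|_H^2\le CU(y)$.
\end{proof}

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\small

\bibitem{BFZ1}
R.~Bai, C.~Feng and H.~Zhao,
\emph{Large deviations for invariant measure of the stochastic Allen--Cahn
equation with inhomogeneous boundary conditions and multiplicative noise},
arXiv:2512.10536, 2025.

\bibitem{BFZ2}
R.~Bai, C.~Feng and H.~Zhao,
\emph{Variational exponential estimates and stationary large deviations for
SPDEs}, arXiv:2611.05830, 2026.

\bibitem{BBB}
L.~Bertini, S.~Brassesco and P.~Butt\`a,
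\emph{Dobrushin states in the $\phi^4_1$ model},
Arch. Ration. Mech. Anal., 190 (2008), pp.~477--516.

\bibitem{Cerrai}
S.~Cerrai,
\emph{Stochastic reaction-diffusion systems with multiplicative noise and
non-Lipschitz reaction term},
Probab. Theory Related Fields, 125 (2003), pp.~271--304.

\bibitem{CR04}
S.~Cerrai and M.~R\"ockner,
\emph{Large deviations for stochastic reaction-diffusion systems with
multiplicative noise and non-Lipschitz reaction term},
Ann. Probab., 32 (2004), pp.~1100--1139.

\bibitem{CR05}
S.~Cerrai and M.~R\"ockner,
\emph{Large deviations for invariant measures of stochastic reaction-diffusion
systems with multiplicative noise and non-Lipschitz reaction term},
Ann. Inst. H. Poincar\'e Probab. Statist., 41 (2005), pp.~69--105.

\bibitem{DKZ}
G.~Da Prato, S.~Kwapie\'n and J.~Zabczyk,
\emph{Regularity of solutions of linear stochastic equations in Hilbert
spaces}, Stochastics, 23 (1987), pp.~1--23.

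\bibitem{FW}
M.~I. Freidlin and A.~D. Wentzell,
\emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{Mar}
D.~Martirosyan,
\emph{Large deviations for stationary measures of stochastic nonlinear wave
equations with smooth white noise},
Comm. Pure Appl. Math., 70 (2017); arXiv:1502.04964.

\bibitem{MW}
A.~Moinat and H.~Weber,
\emph{Local bounds for stochastic reaction diffusion equations},
Electron. J. Probab., 25 (2020); arXiv:1808.10401.

\bibitem{Sal21}
M.~Salins,
\emph{Systems of small-noise stochastic reaction-diffusion equations satisfy a
large deviations principle that is uniform over all initial data},
Stochastic Process. Appl., 142 (2021), pp.~159--194; arXiv:2008.01140.

\bibitem{Sal22}
M.~Salins,
\emph{Global solutions for the stochastic reaction-diffusion equation with
super-linear multiplicative noise and strong dissipativity},
Electron. J. Probab., 27 (2022); arXiv:2107.04459.

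\bibitem{Sowers}
R.~Sowers,
\emph{Large deviations for the invariant measure of a reaction-diffusion
equation with non-Gaussian perturbations},
Probab. Theory Related Fields, 92 (1992), pp.~393--421.

\bibitem{WY}
B.~Wang and L.~Yang,
\emph{Large deviations of invariant measures of fractional reaction-diffusion
equations driven by multiplicative noise on $\mathbb R^n$},
arXiv:2610.17491, 2026.

\end{thebibliography}
\end{document}
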